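\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Streets-Tian type statements fail in intermediate degrees]{Streets-Tian type statements fail in intermediate degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive $(p,p)$-form is pluriclosed if it is $\partial\overline\partial$-closed. Conjectures of Streets-Tian for $p=1$ and of Popovici for $p=n-1$ predict that, on an $n$-fold satisfying the $\partial\overline\partial$-lemma, a strictly positive pluriclosed form can be traded for a closed one. In this article we show that the corresponding statements in intermediate degrees are false. For all $2\leq p\leq n-2$, we construct a projective $n$-fold with a strictly positive pluriclosed $(p,p)$-form whose class contains no closed positive current, for each of the three usual notions of positivity. For every $p\geq 3$, we construct a Moishezon manifold which is $p$-symplectic but not $p$-K\"ahler. The examples come from a special {\em non-unitary} coframe on a family of abelian surfaces.
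\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Alessandrini and Andreatta \cite{AA} call a compact complex manifold $X^n$ {\em $p$-K\"ahler} if it carries a closed real $(p,p)$-form which is {\em transverse}, that is, which restricts to a positive volume form on every complex tangent $p$-plane. This means K\"ahler when $p=1$ and balanced when $p=n-1$. Closedness can be weakened in two ways. The manifold is {\em $p$-symplectic} if some transverse form is the $(p,p)$-part of a closed real $2p$-form. It is {\em $p$-pluriclosed} if some transverse form is $\partial\dbar$-closed. The $1$-symplectic manifolds are the Hermitian-symplectic manifolds of Streets and Tian \cite{ST}, and the $(n-1)$-symplectic ones are the strongly Gauduchon manifolds.

In general these conditions differ. For instance, there are strongly Gauduchon nilmanifolds which are not balanced \cite{COUV}. Under the $\partial\dbar$-lemma, however, the two weakened conditions coincide, as Alessandrini showed in her comparison of these classes \cite{Al}. The comparison left open there is the following:

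\begin{question}\label{q1}
If a compact complex manifold satisfies the $\partial\dbar$-lemma and is $p$-symplectic, must it be $p$-K\"ahler?
\end{question}

In the two extreme degrees the answer is expected to be yes:
\begin{itemize}
\item $p=1$: this is part of the Streets-Tian Conjecture \cite{ST}. The conjecture was confirmed for surfaces \cite{LZ,ST}, for the Fujiki class $\mathcal C$ by Chiose \cite{Chiose}, for nilmanifolds by Enrietti-Fino-Vezzoni \cite{EFV}, and for $2$-step solvmanifolds by Chen-Zheng \cite{CZ}. Cao-Chen \cite{CC}, building on Kwong \cite{Kwong}, confirmed it for compact quotients of homogeneous spaces with compact isotropy.
\item $p=n-1$: this is Popovici's conjecture \cite{Po} that every compact $\partial\dbar$-manifold is balanced. It holds in the class $\mathcal C$ by Alessandrini-Bassanelli \cite{AB}.
\end{itemize}
In particular, for Moishezon manifolds the answer is yes in both extreme degrees.

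The problem has a finer form, in which the cohomology class is fixed, and this form is already of interest on projective manifolds. On a compact K\"ahler manifold every pluriclosed real $(p,p)$-current has a class in $H^{p,p}(X,\R)$, which we recall in \S 2.

\begin{question}\label{q2}
On a compact K\"ahler manifold, does the class of a positive pluriclosed $(p,p)$-current always contain a closed positive current?
\end{question}

This asks whether the Aeppli and Bott-Chern pseudoeffective cones studied in \cite{CRS} agree. For $p=1$ it is dual to the conjectured equality of the balanced and Gauduchon cones \cite{Po,CRS}; see also \cite{FX}. The answer is known to be yes in the following situations:
\begin{itemize}
\item when $p=n-1$: by the description of the K\"ahler cone due to Demailly-P\u aun \cite{DP}.
\item when $p=1$ and $X$ is projective: by the duality theorems of Boucksom-Demailly-P\u aun-Peternell \cite{BDPP} and Witt Nystr\"om \cite{WN}; see \cite{Toma,CRS}. Dinh-Nguyen-Nguyen \cite{DNN} recently used this kind of replacement to study Lelong numbers of pluriclosed currents.
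\item when $X$ is a torus or a compact Hermitian symmetric space, for every $p$: by averaging.
\end{itemize}

To our knowledge, neither question had been answered for any $p$ with $2\leq p\leq n-2$. In this range there are three different notions of positivity, namely strong, Hermitian and weak, each of which implies the next. Our first result answers Question \ref{q2} in the negative for all of them.

\begin{theorem}\label{thm1}
Let $2\leq p\leq n-2$. There is a projective manifold $X^n$ with two classes $c,c'\in H^{2p}(X,\Q)$, both polynomials in divisor classes, such that:
\begin{enumerate}
\item $c$ is the class of a smooth, strictly strongly positive, pluriclosed $(p,p)$-form, but contains no closed Hermitian positive current;
\item $c'$ is the class of a smooth, strictly Hermitian positive, pluriclosed $(p,p)$-form, but contains no closed weakly positive current.
\end{enumerate}
\end{theorem}

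Thus, for $1\leq p\leq n-1$, Question \ref{q2} has an affirmative answer on all projective $n$-folds if and only if $p=1$ or $p=n-1$. Our second result answers Question \ref{q1} in the negative. Recall that Moishezon manifolds satisfy the $\partial\dbar$-lemma \cite{DGMS}.

\begin{theorem}\label{thm2}
For every $p\geq 3$ there is a Moishezon manifold which is $p$-symplectic but not $p$-K\"ahler.
\end{theorem}

The manifolds in Theorem \ref{thm2} have large dimension, and we do not settle Question \ref{q1} for $p=2$. Our examples say nothing against the conjectures for $p=1$ and $p=n-1$.

The method bears some resemblance to the work of Chen and Zheng \cite{CZ}. They replace unitary frames on a solvable Lie algebra by frames adapted to its structure, in which a hidden symmetry appears. They then obtain a K\"ahler form by shearing the coframe by closed $1$-forms. We work on a Kuga family of abelian surfaces, which is locally modelled on a solvable Lie group. In an adapted coframe $\varphi_1,\varphi_2$ along the fibres, only the symmetric part of the matrix $(\varphi_j\wedge\overline\varphi_k)$ is visible in the cohomology classes we use. Shearing by closed $1$-forms then produces positive pluriclosed $(2,2)$-forms, but symmetrization destroys their positivity. We end up with two such forms whose classes have {\em negative} intersection number. Intersection numbers of pluriclosed currents were studied on surfaces by Forn\ae ss and Sibony \cite{FS}. Theorem \ref{thm2} is deduced from the same example by a version of Hironaka's construction \cite{Hi}.

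\section{Positive forms and currents}

In this section we fix the terminology and collect three standard facts. For the linear algebra we refer to Harvey and Knapp \cite{HK}.

\begin{definition}[{\bf positivity}]
A real $(p,p)$-form on a complex vector space is {\em Hermitian positive} if it is a sum of forms $i^{p^2}\Phi\wedge\overline\Phi$ with $\Phi$ of type $(p,0)$. It is {\em strongly positive} if each $\Phi$ can be taken to be a product of $(1,0)$-forms. It is {\em weakly positive} if its restriction to every complex $p$-plane is non-negative. The word {\em strictly} refers to the interior of the cone in question.
\end{definition}

Transverse means strictly weakly positive. Under the wedge product in complementary degrees, the strong and weak cones are dual to each other, and the Hermitian cone is dual to the Hermitian cone. A current has one of the three properties if it is non-negative on all test forms in the dual cone. Multiplication by a strongly positive form preserves each cone. If $\omega$ is a positive definite $(1,1)$-form, then $\omega^p$ is strictly strongly positive. A current has {\em bidimension} $(p,p)$ if it acts on $(p,p)$-forms.

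Let $X$ be compact K\"ahler and let $T$ be a pluriclosed real $(p,p)$-form or current. By the $\partial\dbar$-lemma we may write
\begin{equation}\label{eq:class}
T=T_0+(d\xi)^{p,p},
\end{equation}
where $T_0$ is a closed real $(p,p)$-form and $\xi$ is real of degree $2p-1$, and smooth if $T$ is. The class $[T]:=[T_0]$ does not depend on the choices. Conversely, anything of the form (\ref{eq:class}) is pluriclosed.

\begin{lemma}\label{lem:pair}
Let $X^n$ be compact K\"ahler, $S$ a closed $(p,p)$-current, and $T$ a smooth pluriclosed real $(n-p,n-p)$-form. Then $\langle S,T\rangle=[S]\cdot[T]$. In particular, if $T$ lies in one of the three cones and $c\cdot[T]<0$, then $c$ contains no closed current which is positive in the dual sense.
\end{lemma}

\begin{proof}
Write $T$ as in (\ref{eq:class}). Since $S$ has pure type, $\langle S,(d\xi)^{n-p,n-p}\rangle=\langle S,d\xi\rangle=0$.
\end{proof}

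The next lemma is one half of Sullivan's criterion \cite{Su}; see also \cite{HL,Al}.

\begin{lemma}[\cite{Su,Al}]\label{lem:HB}
If a compact complex manifold carries no non-zero $d$-exact strongly positive current of bidimension $(p,p)$, then it is $p$-symplectic.
\end{lemma}

\begin{proof}
The strongly positive currents of bidimension $(p,p)$ and mass one form a weakly compact convex set. By assumption it is disjoint from the closed subspace of exact currents of dimension $2p$. The Hahn-Banach theorem gives a real $2p$-form which vanishes on this subspace and is positive on the convex set. Such a form is closed. Testing it on currents supported at a point shows that its $(p,p)$-part is transverse.
\end{proof}

\begin{lemma}\label{lem:support}
A closed strongly positive current supported in a closed complex submanifold $P$ is the direct image of a closed strongly positive current on $P$.
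\end{lemma}

\begin{proof}
Let $S$ be the current, and let $g$ be a local smooth function vanishing on $P$. Since $S$ has order zero, $gS=0$. Since $dS=0$, also $dg\wedge S=0$. Hence $S$ annihilates every form whose restriction to $P$ is zero, so it defines a closed current on $P$. Weakly positive test forms on $P$ extend locally by holomorphic retractions, so this current is strongly positive.
\end{proof}

\section{Kuga fibre varieties}

Let $\mathcal O$ be a maximal order in the quaternion algebra over $\Q$ of discriminant $14$, viewed as a lattice in $M_2(\R)$. Its group $\mathcal O^1$ of units of norm one is a cocompact lattice in $SL_2(\R)$. The quotient $E=\mathcal O^1\backslash\mathbb H$ of the upper half plane is a curve of genus one \cite[Ch.\,IV]{Vi}. Choose a torsion-free subgroup $\Gamma\subseteq\mathcal O^1$ of finite index, and put $B=\Gamma\backslash\mathbb H$.

Denote the points of $\mathbb H\times M_2(\R)$ by $(\tau,\mathbf x)$, with
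$$
y=\operatorname{Im}\tau,\qquad \mathbf x=\begin{pmatrix}u_1&u_2\\ v_1&v_2\end{pmatrix},\qquad z_j=u_j-\tau v_j .
$$
We take $(\tau,z_1,z_2)$ as holomorphic coordinates. The lattice $\mathcal O$ acts holomorphically by translations of $\mathbf x$. An element $\gamma\in\Gamma$ acts by $(\gamma\tau,\gamma\mathbf x)$. This sends $z_j$ to $z_j/J_\gamma$, where $J_\gamma=\gamma_{21}\tau+\gamma_{22}$, so it is holomorphic too. The quotient
$$
K=(\Gamma\ltimes\mathcal O)\backslash(\mathbb H\times M_2(\R))
$$
is a compact threefold, fibred in complex tori over $B$. Our basic example is the fourfold
$$Y=K\times E.$$

Let $\zeta$ be a holomorphic $1$-form on $E$ with $\int_E i\zeta\wedge\overline\zeta=1$. On $Y$, the letter $\zeta$ will denote its pull-back from the second factor. We denote by $\alpha=f(\tau)\,d\tau$ its pull-back under $K\to B\to E$. Then $f$ is holomorphic, $f\not\equiv0$, and $\gamma^*f=J_\gamma^2f$.

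In place of $dz_1,dz_2$ we use the $(1,0)$-forms
$$
\varphi_j=du_j-\tau\,dv_j=dz_j+v_j\,d\tau,\qquad j=1,2 .
$$
They are invariant under translations, and they satisfy
\begin{equation}\label{eq:structure}
\gamma^*\varphi_j=J_\gamma^{-1}\varphi_j,\qquad d\varphi_j=-d\tau\wedge dv_j=\frac1{2iy}\,d\tau\wedge(\varphi_j-\overline\varphi_j).
\end{equation}
Put $\psi_j=\varphi_j/\sqrt{2y}$. As $\gamma^*y=|J_\gamma|^{-2}y$, the element $\gamma$ multiplies $\psi_1$ and $\psi_2$ by one and the same function of modulus one. So the following forms are globally defined on $Y$:
$$
a_{jk}=i\psi_j\wedge\overline\psi_k,\qquad a=\tfrac12(a_{12}+a_{21}),\qquad \nu=a_{12}-a_{21},\qquad \sigma=f\,\varphi_1\wedge\varphi_2 .
$$
We will also need the closed forms
$$
b_{11}=i\alpha\wedge\overline\alpha,\quad b_{22}=i\zeta\wedge\overline\zeta,\quad b_{12}=i\alpha\wedge\overline\zeta,\quad b_{21}=i\zeta\wedge\overline\alpha,\quad b=\tfrac12(b_{12}+b_{21}).
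$$
From now on we often omit the wedge sign. The symmetric and skew-symmetric parts of $(a_{jk})$ behave quite differently.

\begin{lemma}\label{lem:symmetry}
The forms $a_{11}$, $a_{22}$ and $a$ are closed, while $\alpha\wedge\nu=\dbar\sigma$. Consequently
$$
\tfrac12\,\nu\,(b_{12}-b_{21})=(d\xi)^{2,2},\qquad\text{where }\ \xi=\operatorname{Re}(i\sigma\wedge\overline\zeta).
$$
\end{lemma}

\begin{proof}
Expanding $\varphi_j=du_j-\tau dv_j$ gives
\begin{equation}\label{eq:constant}
a_{jk}+a_{kj}=dv_j\wedge du_k+dv_k\wedge du_j ,
\end{equation}
which is closed. By (\ref{eq:structure}),
$$
d(\varphi_1\varphi_2)=\frac{d\tau}{2iy}\wedge\big((\varphi_1-\overline\varphi_1)\varphi_2+\varphi_1(\varphi_2-\overline\varphi_2)\big).
$$
The $(2,1)$-part of this form is
$$
\frac{i}{2y}\,d\tau\wedge(\varphi_1\overline\varphi_2-\varphi_2\overline\varphi_1)=d\tau\wedge\nu .
$$
Since $f$ is holomorphic, we get $\dbar\sigma=\alpha\wedge\nu$, hence $\nu b_{12}=\dbar(i\sigma\wedge\overline\zeta)$. Finally, $\overline\nu=-\nu$ and $\overline b_{12}=b_{21}$, so the real part of $\nu b_{12}$ is $\frac12\nu(b_{12}-b_{21})$.
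\end{proof}

The identity $\alpha\wedge\nu=\dbar\sigma$ is an explicit instance of the vanishing of the middle Hodge components in Eichler-Shimura cohomology.

The products of our closed forms are easy to list. We have
\begin{equation}\label{eq:table}
a^2=-\tfrac12a_{11}a_{22},\qquad a_{jj}^2=a_{jj}\,a=0,\qquad b^2=-\tfrac12b_{11}b_{22},\qquad b_{jj}^2=b_{jj}\,b=0,
\end{equation}
and any product of three $a$'s or of three $b$'s vanishes. Put
$$\delta=\int_Ya_{11}a_{22}b_{11}b_{22}>0.$$
By (\ref{eq:table}), the classes of $a_{11},a_{22},a,b_{11},b_{22},b$ are linearly independent. Let $R\subseteq H^{1,1}(Y,\R)$ be their span.

\begin{lemma}\label{lem:rational}
The space $R$ is spanned by rational classes, and $[a_{11}+a_{22}+b_{11}+b_{22}]$ is a K\"ahler class. In particular, $Y$ is projective.
\end{lemma}

\begin{proof}
The forms $b_{11}$, $b_{22}$ and $b_{11}+b_{22}+2b$ are pull-backs of $i\zeta\wedge\overline\zeta$ under three maps $Y\to E$, the third being the sum of the first two. So their classes are integral.

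By (\ref{eq:constant}), the span of $a_{11},a_{22},a$ consists of the constant alternating forms
$$
(\mathbf x,\mathbf x')\mapsto\operatorname{tr}(\lambda\,\mathbf x^\iota\mathbf x'),\qquad \lambda\in M_2(\R),\ \ \operatorname{tr}\lambda=0,
$$
where $\iota$ denotes the adjugate. For $\lambda\in\mathcal O$ such a form is integral on the fibres of $K\to B$. The self-map $\mathbf x\mapsto2\mathbf x$ of $K$ multiplies it by $4$. This map acts by $1,2,4$ on the three graded pieces of the Leray filtration of $H^2(K,\Q)$. So restriction to a fibre is injective on its $4$-eigenspace, which is a rational subspace. It follows that these forms have rational classes.

Finally, $b_{11}$ is cohomologous to the pull-back of a positive form $\omega_B$ on $B$. The closed form $a_{11}+a_{22}+\omega_B+b_{22}$ is positive definite, and Kodaira's theorem applies.
\end{proof}

We fix the K\"ahler form $\omega=a_{11}+a_{22}+\omega_B+b_{22}$. Now consider the $(2,0)$-forms
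$$
\Phi_1=\psi_1\wedge\zeta+\psi_2\wedge\alpha,\qquad \Phi_2=\psi_2\wedge\zeta-\psi_1\wedge\alpha .
$$
They are defined up to factors of modulus one, so the forms
\begin{equation}\label{eq:theta}
\Theta_1=\Phi_1\wedge\overline\Phi_1+a_{11}a_{22}+b_{11}b_{22},\qquad \Theta_2=\Phi_2\wedge\overline\Phi_2
\end{equation}
are globally defined on $Y$.

\begin{lemma}\label{lem:negative}
The form $\Theta_1$ is strongly positive, the form $\Theta_2$ is Hermitian positive, and both are pluriclosed. Their classes are
$$
[\Theta_1]=[a_{11}b_{22}+a_{22}b_{11}+2ab+a_{11}a_{22}+b_{11}b_{22}],\qquad [\Theta_2]=[a_{11}b_{11}+a_{22}b_{22}-2ab],
$$
and $[\Theta_1]\cdot[\Theta_2]=-\delta<0$.
\end{lemma}

\begin{proof}
The form $\Theta_2$ is Hermitian positive by definition. For $|t|=1$, consider the product of two sheared $1$-forms
$$
\Psi_t=(\psi_1+t\alpha)\wedge(\zeta-\overline t\,\psi_2)=\Phi_1-\overline t\,\psi_1\psi_2+t\,\alpha\,\zeta .
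$$
The cross terms of $\Psi_t\wedge\overline\Psi_t$ carry a factor $t^{\pm1}$ or $t^{\pm2}$. Hence
$$\Theta_1=\frac13\sum_{t^3=1}\Psi_t\wedge\overline\Psi_t,$$
which is strongly positive. Next, expanding and using $a_{12}=a+\frac12\nu$ and $a_{21}=a-\frac12\nu$, we get
\begin{align*}
\Phi_1\wedge\overline\Phi_1&=a_{11}b_{22}+a_{22}b_{11}+a_{12}b_{21}+a_{21}b_{12}\\
&=a_{11}b_{22}+a_{22}b_{11}+2ab-\tfrac12\nu(b_{12}-b_{21}),\\
\Phi_2\wedge\overline\Phi_2&=a_{11}b_{11}+a_{22}b_{22}-a_{12}b_{12}-a_{21}b_{21}\\
&=a_{11}b_{11}+a_{22}b_{22}-2ab-\tfrac12\nu(b_{12}-b_{21}).
\end{align*}
By Lemma \ref{lem:symmetry}, both $\Theta_1$ and $\Theta_2$ are of the form (\ref{eq:class}), with the stated classes. By (\ref{eq:table}), the only non-zero term in the product of the two closed representatives is
$$(2ab)(-2ab)=-a_{11}a_{22}b_{11}b_{22}.$$
Its integral is $-\delta$.
\end{proof}

Theorem \ref{thm1} now follows by taking products.

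\begin{proof}[{\bf Proof of Theorem \ref{thm1}.}]
Let $X=Y\times\PP^{p-2}\times\PP^{n-p-2}$. Denote by $\omega_1,\omega_2$ the Fubini-Study forms of volume one on the last two factors. For $\{j,k\}=\{1,2\}$, put
$$
T_j=\Theta_j\wedge\omega_1^{p-2},\qquad T_k'=\Theta_k\wedge\omega_2^{n-p-2}.
$$
These are pluriclosed forms of complementary bidegrees, with the same positivity as $\Theta_j$ and $\Theta_k$. By Lemma \ref{lem:negative}, $[T_j]\cdot[T_k']=-\delta$.

Add to $T_j$ a small positive multiple of $(\omega+\omega_1+\omega_2)^p$. The result is strictly strongly positive if $j=1$, and strictly Hermitian positive if $j=2$. Its class still has negative product with $[T'_k]$. Both properties are open. So by Lemma \ref{lem:rational}, after adding a small closed form, we may assume that the class is a rational polynomial in divisor classes. Call it $c$ if $j=1$ and $c'$ if $j=2$.

Now apply Lemma \ref{lem:pair}. Since $T_2'$ is Hermitian positive, $c$ contains no closed Hermitian positive current. Since $T_1'$ is strongly positive, $c'$ contains no closed weakly positive current.
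\end{proof}

Note that, by Lemma \ref{lem:pair}, the class $c'$ is positive on every non-zero closed strongly positive current of bidimension $(p,p)$, and in particular on every $p$-dimensional subvariety. Yet it contains no closed weakly positive form. So no Kleiman-type criterion for closed transverse forms holds in intermediate degrees. This should be compared with the nef classes on abelian varieties found by Debarre-Ein-Lazarsfeld-Voisin \cite{DELV}, which are not pseudoeffective. On a torus, averaging shows that a class which is non-negative on closed strongly positive currents does contain a closed weakly positive form.

\section{Moishezon manifolds}

To pass from a fixed class to an existence statement, we will build a manifold in which a positive pluriclosed form on $Y$ cancels an effective cycle in homology. The first step is to find a surface with the same intersection numbers as such a form.

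\begin{lemma}\label{lem:signature}
There is a strictly strongly positive pluriclosed $(2,2)$-form $T$ on $Y$ with rational class, such that $[T]\cdot[\Theta_2]<0$ and the quadratic form $x\mapsto[T]\cdot x^2$ on $R$ has signature $(1,5)$.
\end{lemma}

\begin{proof}
Write $x=[x_1a_{11}+x_2a_{22}+x_3a+x_1'b_{11}+x_2'b_{22}+x_3'b]$. By (\ref{eq:table}) and Lemma \ref{lem:negative},
$$
[\Theta_1]\cdot x^2=\delta\Big(2(x_1+x_1')(x_2+x_2')-\tfrac12(x_3-x_3')^2\Big),\qquad [\omega]^3\cdot x=6\delta\,(x_1+x_2+x_1'+x_2').
$$
The first expression has one positive and two negative eigenvalues, and the second vanishes on its radical. By the Hodge index theorem, $[\omega]^2\cdot x^2$ is therefore negative definite on this radical. Hence, for small $\varepsilon>0$, the form $\Theta_1+\varepsilon\omega^2$ has all the required properties except rationality. These properties are open, and the products of elements of $R$ span a rational subspace of $H^4(Y,\R)$. So adding a small closed form makes the class rational.
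\end{proof}

\begin{lemma}\label{lem:data}
Let $d\geq2$. There exist a projective manifold $Z$, disjoint connected submanifolds $Y_0,Y_\infty\subset Z$ of dimensions $d+2$ and $d$, a non-zero strongly positive pluriclosed $(2,2)$-form $T$ on $Y_0$, and a class $\beta\in H^{2d}(Z,\R)$, such that:
\begin{enumerate}
\item $\int_{Y_\infty}\gamma=[T]\cdot\gamma|_{Y_0}$ for every $\gamma\in H^{2d}(Z,\R)$;
\item $\beta|_{Y_0}$ is the class of a weakly positive pluriclosed form, and $\int_{Y_\infty}\beta<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $d=2$, and take $T$ from Lemma \ref{lem:signature}. By Lemma \ref{lem:rational}, $R$ has a basis $H_1,\ldots,H_6$ consisting of classes of ample line bundles. The numbers $[T]\cdot H_jH_k$ are positive and rational. After scaling $T$ we may assume that they lie in $4\Z$. They form the Gram matrix of an even lattice of signature $(1,5)$ with no vector of square $-2$.

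By \cite[Corollary 2.9]{Mo}, every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the N\'eron-Severi lattice of a projective K3 surface. So there is a projective K3 surface $\Sigma$ without $(-2)$-curves, together with divisor classes $H_j'$ satisfying
\begin{equation}\label{eq:match}
H_j'\cdot H_k'=[T]\cdot H_jH_k,\qquad 1\leq j,k\leq6 .
\end{equation}
As these numbers are positive, all $H_j'$ lie in the same component of the positive cone. After a common change of sign they are therefore ample. Multiplying all $H_j$ and $H_j'$ by one large integer preserves (\ref{eq:match}) and makes them very ample.

For large $N$, these classes give disjoint embeddings of $Y_0=Y$ and $Y_\infty=\Sigma$ in $Z=(\PP^N)^6$. The six hyperplane classes of $Z$ restrict to the $H_j$ and the $H_j'$, and their pairwise products span $H^4(Z,\R)$. So (1) follows from (\ref{eq:match}). Since $[\Theta_2]$ is a quadratic expression in elements of $R$, it is the restriction of some $\beta\in H^4(Z,\R)$. By (1), $\int_\Sigma\beta=[T]\cdot[\Theta_2]<0$, which proves (2).

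For $d>2$, multiply $Z$, $Y_0$ and $Y_\infty$ by $\PP^{d-2}$. Pull back $T$, and multiply $\beta$ by the class of a point in $\PP^{d-2}$. Both properties persist.
\end{proof}

Fix $p\geq3$, and take the data of Lemma \ref{lem:data} with $d=p-1$. Let $W$ be the blow-up of $Z\times\PP^1$ along $Y_0\times\{0\}$ and $Y_\infty\times\{\infty\}$. Denote the exceptional divisors by $D_0$ and $D_\infty$, and the projection by $\mu:W\to Z$. For $t\in\{0,\infty\}$, the map $\mu$ makes $D_t$ a projective bundle over $Y_t$.

The strict transform of $Y_t\times\PP^1$ is isomorphic to $Y_t\times\PP^1$. It meets $D_t$ along a holomorphic section $j_t:Y_t\to D_t$, and it gives a homotopy in $W$ from $j_t$ to the inclusion $Y_t\subset Z\times\{1\}$. Hence
\begin{equation}\label{eq:homotopy}
j_t^*\gamma=\gamma_Z|_{Y_t}\quad\text{for all }\gamma\in H^*(W,\R),\qquad\text{where }\gamma_Z=\gamma|_{Z\times\{1\}} .
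\end{equation}

Put $D=D_0+D_\infty$, and let $s$ be the canonical section of $\mathcal O_W(D)$. Let $X'\to W$ be the $\PP^2$-bundle of lines in $\mathcal O_W(D)\oplus\mathcal O_W\oplus\mathcal O_W$. It has two sections
$$C_1=[0:0:1],\qquad C_2=[s:0:1],$$
which meet exactly over $D$. Following Hironaka \cite{Hi}, we blow them up in two different orders:
\begin{itemize}
\item over $W\setminus D_\infty$, first $C_1$ and then the strict transform of $C_2$;
\item over $W\setminus D_0$, first $C_2$ and then the strict transform of $C_1$.
\end{itemize}
The two results agree over $W\setminus D$. They glue to a compact complex manifold $X$, which is bimeromorphic to $X'$ and hence Moishezon.

In both cases the second centre is again a section. So $\pi:X\to W$ is a submersion, and each fibre is $\PP^2$ blown up at two points, which are infinitely near exactly over $D$. A fibre over $D$ contains a single $(-2)$-curve, the strict transform of the first exceptional curve. These curves form two disjoint $\PP^1$-bundles
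$$\pi_t:P_t\to D_t,\qquad t\in\{0,\infty\},$$
and each $P_t$ is a projective submanifold of $X$.

Let $h\in H^2(X,\R)$ be the pull-back of the relative hyperplane class of $X'$. Let $e_j$ be the class of the closure of the exceptional divisor lying over $C_j|_{W\setminus D}$. The $(-2)$-curves have class $e_1-e_2$ over $D_0$, and $e_2-e_1$ over $D_\infty$. Therefore
\begin{equation}\label{eq:degrees}
(e_1,e_2)\ \text{ has degrees }\ (-1,1)\ \text{ on the fibres of }\pi_0,\ \text{ and }\ (1,-1)\ \text{ on those of }\pi_\infty .
\end{equation}
Also, $h|_{P_t}$ is pulled back from $D_t$, because $P_t$ is mapped into a section of $X'$.

\vspace{0.2cm}

{\em Claim 1.} $X$ is not $p$-K\"ahler.

\begin{proof}
Suppose that $\Omega$ is a closed transverse $(p,p)$-form on $X$. By the Leray-Hirsch theorem, $H^*(X,\R)$ is a free $H^*(W,\R)$-module with basis $1,h,h^2,e_1,e_2$. Let $\gamma_1,\gamma_2\in H^{2d}(W,\R)$ be the coefficients of $e_1,e_2$ in $[\Omega]$, and put $\gamma=\gamma_2-\gamma_1$.

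Consider the fibre integrals $\Omega_t=\pi_{t*}(\Omega|_{P_t})$, which are closed $(d,d)$-forms on $D_t$. They are transverse, since $\Omega$ is a volume form on the preimage of any $d$-dimensional local submanifold of $D_t$. The terms in $1,h,h^2$ integrate to zero along the fibres of $\pi_t$. So (\ref{eq:degrees}) gives
$$[\Omega_0]=\gamma|_{D_0},\qquad [\Omega_\infty]=-\gamma|_{D_\infty}.$$
Using Lemma \ref{lem:pair}, (\ref{eq:homotopy}) and Lemma \ref{lem:data}(1), we obtain
$$
0<\int_{Y_0}T\wedge j_0^*\Omega_0=[T]\cdot\gamma_Z|_{Y_0}=\int_{Y_\infty}\gamma_Z=-\int_{Y_\infty}j_\infty^*\Omega_\infty<0 ,
$$
a contradiction.
\end{proof}

In Claims 2 to 4, $S$ denotes a $d$-exact strongly positive current of bidimension $(p,p)$ on $X$. We fix K\"ahler forms $\omega_W$ on $W$ and $\omega_Z$ on $Z$.

\vspace{0.2cm}

{\em Claim 2.} $S=S_0+S_\infty$, where $S_t$ is a closed strongly positive current on $P_t$ with $\pi_{t*}S_t=0$.

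\begin{proof}
The fibres of $\pi$ are weak del Pezzo surfaces of degree $7$. On each of them the anticanonical bundle has no higher cohomology and no base points, and it embeds the complement of the $(-2)$-curve, if there is one \cite[Ch.\,8]{Do}. The relative anticanonical map is therefore a holomorphic map from $X$ to a projective bundle over $W$, and it is an immersion outside $P_0\cup P_\infty$.

Pulling back a K\"ahler form, we get a closed semipositive $(1,1)$-form $\chi$ on $X$ which is positive definite outside $P_0\cup P_\infty$. Since $\langle S,\chi^p\rangle=0$, the current $S$ is supported in $P_0\cup P_\infty$. Lemma \ref{lem:support} then gives the decomposition. Finally, $\langle S,\pi^*\omega_W^p\rangle=0$, so both positive currents $\pi_{t*}S_t$ have mass zero.
\end{proof}

By (\ref{eq:degrees}), for large $M$ there are K\"ahler forms $\kappa_0$ on $P_0$ and $\kappa_\infty$ on $P_\infty$, in the restrictions of the classes $e_2+M\pi^*[\omega_W]$ and $-e_2+M\pi^*[\omega_W]$ respectively. Put
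$$A_t=\pi_{t*}(S_t\wedge\kappa_t).$$
This is a closed strongly positive current of bidimension $(d,d)$ on $D_t$.

\vspace{0.2cm}

{\em Claim 3.} $A_0$ and $A_\infty$ are homologous in $W$. If $S\neq0$, then both are non-zero.

\begin{proof}
Let $\gamma\in H^{2d}(W,\R)$. As $\pi_{t*}S_t=0$ and $S$ is exact, we have
\begin{equation}\label{eq:homologous}
\langle A_0,\gamma\rangle-\langle A_\infty,\gamma\rangle=\langle S,e_2\cdot\pi^*\gamma\rangle=0 .
\end{equation}
Suppose that $S_t\neq0$. By the Leray-Hirsch theorem for $\pi_t$, we may write $[\kappa_t]^p=\pi_t^*\gamma'+[\kappa_t]\cdot\pi_t^*\gamma''$. Then
$$\langle A_t,\gamma''\rangle=\langle S_t,\kappa_t^p\rangle>0,$$
so $A_t\neq0$. Taking $\gamma=[\omega_W]^d$ in (\ref{eq:homologous}) shows that the other current is non-zero as well.
\end{proof}

{\em Claim 4.} If $S\neq0$, then $\mu_*A_\infty=\lambda\,[Y_\infty]$ for some $\lambda>0$.

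\begin{proof}
The current $\mu_*A_\infty$ is closed, positive and of bidimension $(d,d)$ on the connected $d$-fold $Y_\infty$. So it equals $\lambda[Y_\infty]$ for some $\lambda\geq0$. Since $D_0$ and $D_\infty$ are disjoint, (\ref{eq:homologous}) gives
$$
\langle A_\infty,[D_\infty]\cdot\gamma\rangle=\langle A_0,[D_\infty]\cdot\gamma\rangle=0\qquad\text{for all }\gamma\in H^{2d-2}(W,\R).
$$
For large $M'$, the class $M'\mu^*[\omega_Z]-[D_\infty]$ is K\"ahler on $D_\infty$. By Claim 3 we have $A_\infty\neq0$, so
$$
0<\big\langle A_\infty,(M'\mu^*[\omega_Z]-[D_\infty])^d\big\rangle=(M')^d\,\lambda\int_{Y_\infty}\omega_Z^d .
$$
Hence $\lambda>0$.
\end{proof}

We can now finish the proof of the second theorem.

\begin{proof}[{\bf Proof of Theorem \ref{thm2}.}]
The manifold $X$ is Moishezon, and it is not $p$-K\"ahler by Claim 1. Suppose that it carries a non-zero $d$-exact strongly positive current $S$ of bidimension $(p,p)$. Then $\mu_*A_0$ is a closed strongly positive current on $Y_0$. By Lemma \ref{lem:data}(2) and Lemma \ref{lem:pair}, its pairing with $\beta$ is non-negative. On the other hand, Claims 3 and 4 give
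$$
\langle\mu_*A_0,\beta\rangle=\langle\mu_*A_\infty,\beta\rangle=\lambda\int_{Y_\infty}\beta<0 .
$$
This contradiction shows that there is no such $S$. By Lemma \ref{lem:HB}, $X$ is $p$-symplectic.
\end{proof}

Note that the construction raises the dimension of the relevant cycles by one, from $d$ to $p=d+1$. It cannot reach $p=2$, because Question \ref{q2} has an affirmative answer for currents of bidimension $(1,1)$. We also do not know whether the class of a strongly positive pluriclosed form can fail to contain a closed weakly positive current. By Lemma \ref{lem:pair}, it would suffice to find two strongly positive pluriclosed forms whose classes have negative intersection number.

\end{document}
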